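\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{KP solitons, Tamari orders and Mn\"ev universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree-shaped line soliton of the KP-II equation evolves, in the tropical
approximation, along a maximal chain of a Tamari lattice. We show that the set of
soliton parameters producing a prescribed chain can have the homotopy type of any
finite simplicial complex. Deciding whether a chain is produced by some soliton is
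complete for the existential theory of the reals. For every fixed $n\ge12$, the
corresponding decision problem is also complete for the elements of the higher
Tamari orders $T(N,n)$, that is, for triangulations of cyclic polytopes of dimension
$n-1$. In that case arbitrary homotopy types occur as retracts.
\end{abstract}

\section{Introduction}

Long waves on shallow water that travel mainly in one direction are modelled by the
Kadomtsev--Petviashvili (KP-II) equation
\[
  (-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 .
\]
Its line solitons are webs of straight crests that drift through the plane and
reconnect. The simplest ones are
\begin{equation}\label{tau}
  u=2(\log\tau)_{xx},\qquad \tau=\sum_{i=1}^N e^{\theta_i},\qquad
  \theta_i=p_ix+p_i^2y+p_i^3t+c_i ,
\end{equation}
with real parameters $p_1<\dots<p_N$ and $c_1,\dots,c_N$.

Dimakis and M\"uller-Hoissen \cite{DM1,DM2} studied these solutions with $\log\tau$
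replaced by $\max_i\theta_i$. The crests then form a rooted binary tree that changes
by right rotations, so a generic solution traces a maximal chain of the Tamari
lattice $\mathbb T_{N-2}$. They set out to classify the evolutions, and did so for
$N\le6$. The higher times of the KP hierarchy led them to the higher Tamari orders
$T(N,n)$, with $T(N,3)=\mathbb T_{N-2}$. Williams \cite{Wi} proved their conjecture
that $T(N,n)$ is the first higher Stasheff--Tamari order \cite{KV,ER} on the
triangulations of the cyclic polytope $C(N,n-1)$. This identifies the posets, but it
does not say which of their chains and elements come from solitons, or from which
solitons.

In this work we show that the classification problem is as hard as the solution of
arbitrary systems of real polynomial inequalities. The set of parameters $(p,c)$ that
produce a given maximal chain can have any finite homotopy type, and deciding whether
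it is empty is $\ER$-complete (Theorem~\ref{main}). Some chains occur only for
parameters with exponentially many digits (Corollary~\ref{digits}). For each fixed
$n\ge12$, recognizing the elements of $T(N,n)$ that come from solitons is
$\ER$-complete as well (Theorem~\ref{higher}).

Kodama and Williams \cite{KW} developed the theory of soliton graphs for general
line solitons, and Karpman and Kodama \cite{KK} found graphs that no soliton
realizes. It is known that regularity of a triangulation of a cyclic polytope can
depend on the $p_i$ \cite{BGS,ADRS}. Our starting point is Mn\"ev's universality
theorem \cite{Mn,Sh}. It has analogues for polytopes \cite{RG,AP} and, closest to
Theorem~\ref{main}, for allowable sequences \cite{HM}. A Tamari chain, however,
orders only the \emph{visible} events of a soliton. These encode triangulations of a
convex polygon, each of which is realizable. The main task is to recover arbitrary
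real geometry from their order alone.

Section~\ref{trop} describes the parameter space of a chain. Section~\ref{six} shows
that two chains with six phases impose opposite quadratic inequalities on their
transition times. In Section~\ref{comp} we combine such chains, and in
Section~\ref{univ} we prove universality. Section~\ref{hT} treats the higher Tamari
orders, and Section~\ref{rem} contains further remarks.

Throughout, $\ER$ is the class of problems that reduce in polynomial time to the
solvability of real polynomial systems; it contains NP \cite{SCM}. An \emph{open
primary set} is a subset of some $\R^m$ defined by finitely many strict polynomial
inequalities over $\mathbb Z$. Every finite simplicial complex is homotopy equivalent
to such a set. A space $X$ \emph{dominates} $V$ if there are maps $V\to X\to V$ whose
composition is homotopic to the identity.

\section{Tropical approximation and parameter spaces}\label{trop}

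For values $f_i$ at the nodes $p_i$ and $I\subset[N]$, let
\[
  f[I]=\sum_{i\in I} f_i\prod_{j\in I\setminus i}(p_i-p_j)^{-1}
\]
be the divided difference. It vanishes on polynomials of degree less than $|I|-1$,
takes the value $1$ on $x^{|I|-1}$, and satisfies $((x-p_i)f)[I]=f[I\setminus i]$ for
$i\in I$.

Three phases $\theta_i,\theta_j,\theta_k$ are simultaneously maximal somewhere at
time $t$ iff the quadratic that interpolates the values $h_l=c_l+tp_l^3$ at
$p_i,p_j,p_k$ majorizes all the $h_l$. For generic $t$ these \emph{visible} triples
form a triangulation of the $N$-gon, dual to the soliton tree. A right rotation is
the \emph{flip} that replaces the diagonal $ik$ of a quadrilateral $K=\{i<j<k<l\}$ by
$jl$. It can take place only at the \emph{critical time}
\[
  t_K=-c[K],
\]
since $h[K]=t-t_K$. A maximal chain of $\mathbb T_{N-2}$ is a sequence of flips
$\gamma=(K_1,\dots,K_L)$ leading from the fan at the vertex $1$ to the fan at the
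vertex $N$. The parameters $(p,c)$ \emph{realize} $\gamma$ if the visible
triangulation changes by these flips, one at a time and in this order.

\begin{lemma}\label{times}
$(p,c)$ realizes $\gamma$ iff $t_{K_1}<\dots<t_{K_L}$.
\end{lemma}

\begin{proof}
Necessity is clear. Assume the inequalities, and at time $t$ consider the
triangulation reached by the flips $K_j$ with $t_{K_j}<t$. Let $uv$, $u<v$, be one of
its diagonals, with adjacent triangles $uvm$ and $uvo$, where $u<m<v$. Lift the
vertices $(p_l,p_l^2)$ to the heights $h_l$. The lifted surface is strictly concave
across $uv$ iff
\[
  \lambda(t)=h[u,v,o]-h[u,v,m]=(p_o-p_m)\,(t-t_{\{u,v,m,o\}})
\]
is negative. The function $\lambda$ is continuous while $uv$ is present, because a
flipping quadrilateral is flat at its critical time. It decreases while $o<u$ and
increases while $o>v$. Once $o>v$, the side $vo$ cannot be flipped, and a flip of $uo$
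increases $o$, so $o>v$ persists.

When $uv$ is created, $\lambda=0$ and $o<u$. When it is destroyed, $\lambda=0$ and
$o>v$. An initial diagonal always has $o>v$, and a final one always has $o<u$. Hence
$\lambda<0$ throughout the life of every diagonal. The surface is therefore concave,
and our triangulation is the visible one.
\end{proof}

Critical times do not change when $p$ is translated or a quadratic polynomial is
added to $c$. Modulo these operations, $(p,c)$ has the coordinates
\[
  g_i=p_{i+1}-p_i>0,\qquad r_i=t_{\{i,i+1,i+2,i+3\}},
\]
and every $t_K$ is linear in $r$ for fixed $g$. Put
\[
  W(\gamma)=\{(g,r)\mid t_{K_1}<\dots<t_{K_L}\}\subset\R^{N-1}\times\R^{N-3}.
\]
The set of parameters realizing $\gamma$ is homeomorphic to $W(\gamma)\times\R^4$.

We call the projection of an open set $E\subset\R^a\times\R^b$ onto its image in
$\R^a$ a \emph{convex projection} if all its fibres are convex. Such a map is a
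homotopy equivalence. Indeed, a partition of unity patches local constant sections
into a section, onto which $E$ retracts along segments in the fibres.

\section{KP line soliton evolutions with six phases}\label{six}

For $A<B<s<C<D$ define
\begin{equation}\label{Phi}
  \Phi(A,B,s,C,D)=\frac{C-s}{D-s}-\frac{s-B}{s-A}.
\end{equation}
This function is strictly increasing in $B$ and $C$, and strictly decreasing in $A$,
$s$ and $D$. The chord of the parabola $Y=X^2$ with abscissas $A,C$ has height
$(s-A)(C-s)$ above the parabola at $X=s$. So $\Phi>0$ says that the chord $AC$ lies
above the chord $BD$ at $X=s$.

The lattice $\mathbb T_4$ contains the maximal chains
\[
  \gamma_+=(1234,1245,1256,2456,2346),\qquad
  \gamma_-=(1345,1235,1256,2356,3456).
\]

\begin{proposition}\label{hex}
In suitable coordinates, the map that sends a point of $W(\gamma_\pm)$ to its five
critical times is a convex projection onto
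\[
  \{A<B<s<C<D\mid \pm\Phi(A,B,s,C,D)>0\}.
\]
\end{proposition}

\begin{proof}
We have $t_{[6]\setminus\{i,j\}}=F(p_i,p_j)$, where
\[
  F(v,w)=-\big((x-v)(x-w)c\big)[1,\dots,6].
\]
For fixed $p$, this identifies the space of the $r$'s with the three-dimensional
space of symmetric bi-affine functions $F$. For $\gamma_+$ the five times are
\[
  A=F(p_5,p_6),\quad B=F(p_3,p_6),\quad s=F(p_3,p_4),\quad
  C=F(p_3,p_1),\quad D=F(p_5,p_1).
\]
Put $u_i=F(p_3,p_i)$. Since $u_1=C>s=u_4$, we have $p_i=\mathrm{const}-\kappa u_i$
with $\kappa>0$. The order of the $p_i$ thus means
\[
  C>u_2>u_3>s>u_5>B .
\]
Moreover $F(p_5,p_i)=\varphi(u_i)$, where $\varphi$ is the increasing affine function
with $\varphi(B)=A$ and $\varphi(C)=D$. A bi-affine function $F$ is determined by
$F(p_3,\cdot)$ and $F(p_5,\cdot)$, and it is symmetric iff $F(p_3,p_5)=F(p_5,p_3)$.
This condition reads $u_5=\varphi(u_3)$.

Hence $(A,B,s,C,D,u_2,u_3,\kappa)$ are coordinates on $W(\gamma_+)$. The fibre over
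five given times is the convex set
\[
  \kappa>0,\qquad s<u_3<u_2<C,\qquad B<\varphi(u_3)<s .
\]
If it is non-empty, then $\varphi(s)<s$. Conversely, if $\varphi(s)<s$, then
$s<\varphi^{-1}(s)<C$, and we may take $u_3$ slightly below $\varphi^{-1}(s)$. Finally,
$\varphi(s)<s$ means $(D-A)(s-B)<(s-A)(C-B)$. Subtracting $(s-A)(s-B)$ from both sides
turns this into $\Phi>0$.

The substitution $(p_i,c_i)\mapsto(-p_{7-i},c_{7-i})$ reverses time and exchanges
$\gamma_+$ with $\gamma_-$. Since $\Phi(-D,-C,-s,-B,-A)=-\Phi(A,B,s,C,D)$, the
statement for $\gamma_-$ follows.
\end{proof}

\section{Composition of evolutions}\label{comp}

Disjoint branches of a soliton tree can evolve independently, while a maximal chain
still records the order of all their rotations.

\begin{proposition}\label{graft}
Let $\gamma_1,\dots,\gamma_q$ be maximal chains with $N_1,\dots,N_q\ge4$ phases, and
let $\sigma$ be a shuffle of their flips. Let $W_\sigma\subset\prod_jW(\gamma_j)$ be the
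set where the critical times increase along $\sigma$. One can construct in polynomial
time a maximal chain $\gamma$ with $N=1+\sum_j(N_j-1)$ phases and
$W(\gamma)\simeq W_\sigma$.
\end{proposition}

\begin{proof}
Put $m_0=1$ and $m_j=m_{j-1}+N_j-1$, and let $\gamma_j$ act on the block
$[m_{j-1},m_j]$. For $j\ge2$ write $a=m_{j-1}$, $b=m_j$, and define the sequences
\[
  \alpha_j=\big(\{1,a,v,v+1\}\big)_{a<v<b},\qquad
  \beta_j=\big(\{v-1,v,a,b\}\big)_{1<v<a},
\]
both with $v$ increasing. The flips $\alpha_j$ turn the initial fan of the polygon
$[1,b]$ into the triangle $\{1,a,b\}$ together with the initial fans of $[1,a]$ and
$[a,b]$. The flips $\beta_j$ turn this triangle together with the two final fans into
the final fan of $[1,b]$. Therefore
\[
  \gamma=\alpha_q\cdots\alpha_2\;\sigma\;\beta_2\cdots\beta_q
\]
is a maximal chain.

Forgetting those $r_i$ whose quadruple is not contained in a block maps $W(\gamma)$
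to $W_\sigma$. The fibres are given by linear inequalities, so it remains to show that
they are non-empty. Choose $(p,c)$ with the given block data, and fix $\mu>p_N$. Let
$f_j$ vanish at $p_i$ for $i\le a$, and equal $(p_i-p_a)(p_i-\mu)$ for $i\ge a$. Adding
$f_j$ to $c$ changes no critical time inside a block or inside $[1,a]$. It changes the
times of $\alpha_j$ and of $\beta_j$, respectively, by
\[
  -\frac{\mu-p_1}{(p_v-p_1)(p_{v+1}-p_1)}<0
  \qquad\text{and}\qquad
  \frac{\mu-p_b}{(p_b-p_{v-1})(p_b-p_v)}>0 .
\]
Both expressions increase strictly with $v$. So $c+\sum_jR_jf_j$ lies in the required
fibre when $1\ll R_2\ll\dots\ll R_q$.
\end{proof}

\begin{example}\label{eleven}
Let $A,\dots,D$ be the times of $\gamma_+$ and $A',\dots,D'$ those of $\gamma_-$, and take
the shuffle
\[
  A'<A<B<B'<s'<s<C<C'<D'<D .
\]
Monotonicity gives $\Phi(A',\dots,D')>\Phi(A,\dots,D)$, which contradicts
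Proposition~\ref{hex}. The resulting maximal chain of $\mathbb T_9$, with $11$ phases
and $18$ rotations, is realized by no soliton.
\end{example}

\begin{definition}
A \emph{ratio system} consists of variables $z_1<\dots<z_m$ and a list of
inequalities $\Phi>0$ or $\Phi<0$, each applied to five of the variables in increasing
order. Its \emph{solution space} $Z\subset\R^m$ is defined by the order together with
these inequalities.
\end{definition}

The next proof replaces a variable by nearby copies. A device of this kind also
underlies the passage to general position in Mn\"ev's theorem \cite{Mn,Sh}.

\begin{proposition}\label{ratio}
From a ratio system with $m$ variables and $e$ inequalities one can construct in
polynomial time a maximal chain $\gamma$ with $1+3m+5e$ phases and
$W(\gamma)\simeq Z$.
\end{proposition}

\begin{proof}
For each variable take the chain $(1234)$. Its single critical time is unconstrained,
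and we identify it with the variable. For each inequality $\pm\Phi>0$ take the chain
$\gamma_\pm$, and call its five times \emph{copies} of the five variables concerned.

Choose a shuffle in which each variable forms a consecutive cluster with its copies,
and the clusters follow the order of the variables. Place a copy before its variable
if $\pm\Phi$ increases in that argument, and after it otherwise. Moving a copy towards
its variable then increases $\pm\Phi$. By Propositions~\ref{hex} and~\ref{graft},
$W(\gamma)$ is homotopy equivalent to the space of all variables and copies, in the
chosen order, with the inequalities imposed on the copies.

Now remove a copy that is next to its variable in the order, and substitute the
variable for it in its inequality. By monotonicity the inequality remains true.
Conversely, given the remaining data, the admissible values of the copy form an open
interval with the variable as one endpoint. This interval is non-empty by continuity.
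The removal is therefore a convex projection. After all copies have been removed we
are left with $Z$.
\end{proof}

\section{Universality of maximal chains}\label{univ}

For a sign function $\chi$ on the triples $i<j<l$ of $[k]$, $k\ge3$, let $\cR(\chi)$ be
the space of all $(a_i,b_i)_{i\in[k]}$ with $a_1<\dots<a_k$ and
\begin{equation}\label{det}
  \operatorname{sgn}\det\begin{pmatrix}1&a_i&b_i\\1&a_j&b_j\\1&a_l&b_l\end{pmatrix}
  =\chi(i,j,l).
\end{equation}

\begin{thm}[Mn\"ev, Shor \cite{Mn,Sh}]\label{mnev}
Every open primary set is homotopy equivalent to some $\cR(\chi)$. Deciding whether
$\cR(\chi)\ne\emptyset$ is $\ER$-complete.
\end{thm}

The theorem is usually stated for uniform oriented matroids of rank three, with
realizations taken modulo $\mathrm{GL}_3$ (see \cite{AP}). To obtain the form above,
single out an element $0$, and reorient and renumber the others so that realizations
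can be normalized to $v_0=(0,0,1)$ and $v_i=(1,a_i,b_i)$ with increasing $a_i$. Both
spaces are then products of a contractible space with the slice
$a_1=b_1=b_k=0$, $a_k=1$.

For $y_1<\dots<y_6$ put
\[
  \Psi(y_1,\dots,y_6)=\frac{y_5-y_1}{y_6-y_1}\cdot\frac{y_6-y_2}{y_4-y_2}\cdot
  \frac{y_4-y_3}{y_5-y_3}.
\]

\begin{lemma}\label{chords}
$\cR(\chi)$ is homotopy equivalent to the space of all
$A_1<\dots<A_k<C_1<\dots<C_k$ such that $\Psi(A_i,A_j,A_l,C_i,C_j,C_l)-1$ has the sign
$\chi(i,j,l)$ for all $i<j<l$.
\end{lemma}

\begin{proof}
The chord $A_iC_i$ of the parabola is the line $Y=a_iX+b_i$, with $a_i=A_i+C_i$ and
$b_i=-A_iC_i$. Expansion shows that the determinant in (\ref{det}) equals the numerator
of $\Psi$ minus its denominator. The order of the $A_i$ and $C_i$ says precisely that
the slopes increase and that all crossings lie above the parabola.

So the space in question is the part of $\cR(\chi)$ where all crossings lie above the
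parabola. This part and $\cR(\chi)$ itself both have convex projections onto the
quotient of $\cR(\chi)$ by the common translation of the $b_i$.
\end{proof}

We express the sign of $\Psi-1$ by comparisons of lines at prescribed abscissas. The
following is a one-sided version of Desargues' involution theorem.

\begin{lemma}\label{four}
Let $y_1<\dots<y_6$. There are affine functions $L_0,L_1,L_2,L_3$ with strictly
increasing slopes such that the six numbers
\begin{gather*}
  (L_1-L_0)(y_1),\qquad (L_0-L_2)(y_2),\qquad (L_3-L_0)(y_3),\\
  (L_2-L_3)(y_4),\qquad (L_3-L_1)(y_5),\qquad (L_1-L_2)(y_6)
\end{gather*}
are all positive iff $\Psi<1$. They can be made all negative iff $\Psi>1$.
\end{lemma}

\begin{proof}
We may assume $L_0=0$ and $L_i=m_i(X-o_i)$ with $0<m_1<m_2<m_3$. Suppose that all six
numbers are positive. Then $o_1<y_1$, $o_2>y_2$, $o_3<y_3$, and
\[
  0<L_3(y_4)<L_2(y_4),\qquad 0<L_1(y_5)<L_3(y_5),\qquad 0<L_2(y_6)<L_1(y_6).
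\]
Multiplying these inequalities cancels the slopes and gives
\[
  \frac{y_5-o_1}{y_6-o_1}\cdot\frac{y_6-o_2}{y_4-o_2}\cdot\frac{y_4-o_3}{y_5-o_3}<1,
\]
where all differences are positive. The left side decreases in $o_1$ and $o_3$ and
increases in $o_2$, so $\Psi<1$.

If all six numbers are negative, then $o_1>y_1$, $o_2<y_2$, $o_3>y_3$. We obtain in turn
\[
  L_3(y_4)>L_2(y_4)>0,\qquad L_1(y_5)>L_3(y_5)>0,\qquad L_2(y_6)>L_1(y_6)>0,
\]
and the same multiplication gives $\Psi>1$.

Conversely, let $\Psi<1$. Choose $m_3/m_2$ slightly below $(y_4-y_2)/(y_4-y_3)$, and
$m_2/m_1$ slightly below $(y_6-y_1)/(y_6-y_2)$. Both ratios exceed $1$, and
$m_3/m_1>(y_5-y_1)/(y_5-y_3)$. So the last three numbers are positive when $o_i=y_i$.
A small displacement of the $o_i$ makes the first three positive too. For $\Psi>1$,
choose the two ratios slightly above the same values.
\end{proof}

\begin{proposition}\label{source}
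From $\chi$ one can construct in polynomial time a ratio system, with $O(k^3)$
variables and inequalities, whose solution space is homotopy equivalent to
$\cR(\chi)$.
\end{proposition}

\begin{proof}
Start with the space of Lemma~\ref{chords}, and replace its conditions on $\Psi$ one
at a time. For a condition on $y_1<\dots<y_6$, adjoin eight variables with
\[
  A'_0<\dots<A'_3<(\text{all previous variables})<C'_0<\dots<C'_3 ,
\]
and let $L_i$ be the chord $A'_iC'_i$. In place of the condition on $\Psi$, impose the
corresponding six inequalities of Lemma~\ref{four}. For $i<j$, the sign of
$(L_i-L_j)(y)$ is that of $\Phi(A'_i,A'_j,y,C'_i,C'_j)$, so these inequalities are of the
permitted kind.

Use the coefficients of the $L_i$ as coordinates. The order of the new variables says
that the slopes increase, that all six crossings lie above the parabola, and that each
$L_i$ lies above the parabola at the smallest and the largest previous variable. For
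given increasing slopes, the common vertical translations that achieve this form a
half-line. Forgetting the translation is thus a convex projection.

What remains are linear inequalities in the other seven coefficients. By
Lemma~\ref{four}, they are solvable exactly when the original condition on $\Psi$
holds. Forgetting these coefficients is a second convex projection, onto the previous
space.
\end{proof}

\begin{thm}\label{main}
For every open primary set $V$ there is a maximal chain of a Tamari lattice such that
the set of parameters $(p,c)$ for which the soliton (\ref{tau}) realizes this chain is
homotopy equivalent to $V$. Deciding whether a given maximal chain is realized by a
soliton (\ref{tau}) is $\ER$-complete.
\end{thm}

\begin{proof}
Propositions~\ref{source} and~\ref{ratio} produce from $\chi$, in polynomial time, a
chain $\gamma$ with $N=O(k^3)$ and $W(\gamma)\simeq\cR(\chi)$. Now apply
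Theorem~\ref{mnev}. Membership in $\ER$ follows from Lemma~\ref{times}.
\end{proof}

In particular, the solitons with one and the same evolution can form arbitrarily many
connected families, and a family can have any finitely presented fundamental group.

\begin{corollary}\label{digits}
There are $\epsilon>0$ and, for infinitely many $N$, realizable maximal chains of
$\mathbb T_{N-2}$ all of whose rational realizations $(p,c)$ have at least
$2^{\epsilon N^{1/3}}$ digits.
\end{corollary}

\begin{proof}
There are realizable order types of $k+1$ points in general position in the plane
whose rational realizations need $2^{\Omega(k)}$ digits \cite{GPS}. Take an extreme
point as the element $0$, and form $\chi$ and $\gamma$ as above. The variables $A_i,C_i$
of Lemma~\ref{chords} are critical times of $\gamma$. So a rational realization of
$\gamma$ yields a rational point of $\cR(\chi)$, and then a rational realization of the
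order type. The number of digits grows only polynomially in this process.
\end{proof}

\section{Higher Tamari orders}\label{hT}

Fix $n$ and put $d=n-1$. With the times $t^{(r)}$, $r\ge n$, held fixed, the phases of
the KP hierarchy take the form
\[
  \theta_i=p_it^{(1)}+\dots+p_i^dt^{(d)}-h_i .
\]
The phases indexed by an $n$-set $I$ dominate all others at some point iff the
polynomial of degree at most $d$ that interpolates $h$ on $I$ lies strictly below the
other values $h_i$. For generic $h$ these sets form the regular triangulation of
$C(N,d)$ with heights $h$, which is the element of $T(N,n)$ attached to the soliton
\cite{DM2,Wi}.

For a triangulation $\cT$, let $W(\cT)$ be the set of all $(p,h)$ that produce it, and
let $P(\cT)$ be the set of those $p$ that occur. The map $W(\cT)\to P(\cT)$ is a convex
projection.

A triangulation does not record the order of independent flips, so
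Section~\ref{comp} does not apply. We shall store the variables in the $p_i$ instead.
To obtain one triangulation for a whole family of solutions, we first bring these
solutions close to a single point.

\subsection{Ratio systems near a point}

Confining all variables to small intervals is a familiar step in $\ER$-reductions (see
\cite{MS}). We need a version in which the centres of the intervals are distinct.

\begin{lemma}\label{local}
From $\chi$ one can construct in polynomial time a ratio system and a rational point
$z^0$ with strictly increasing coordinates, with the following property. There is a
map $Z\to\cR(\chi)$ that has, for every neighbourhood $U$ of $z^0$, a homotopy right
inverse with values in $Z\cap U$.
\end{lemma}

\begin{proof}
The \emph{shape} of a triple $u<v<w$ is $\rho(u,v,w)=(v-u)/(w-u)\in(0,1)$. Then
\[
  \Phi(A,B,s,C,D)=\rho(A,B,s)+\rho(s,C,D)-1 .
\]
We use groups of three to five variables, called \emph{registers}, that occupy
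disjoint intervals.

Let $\Delta,\Delta'$ be triples in different registers, where $\Delta$ ends at $w$ and
$\Delta'$ begins at $u'>w$. To \emph{link} them, add a variable $m$ between $w$ and $u'$,
and impose
\[
  \rho(\Delta)+\rho(w,m,u')>1>\rho(w,m,u')+\rho(\Delta'),
\]
or the two reversed inequalities. This forces $\rho(\Delta)>\rho(\Delta')$, respectively
$\rho(\Delta)<\rho(\Delta')$. Conversely, if the shapes compare in this way, we can take
$\rho(w,m,u')=1-\frac12(\rho(\Delta)+\rho(\Delta'))$.

Represent each $a_i$ and $b_i$ by the shape of an \emph{input register} with three
points, and impose $a_i<a_{i+1}$ by links. The determinant in (\ref{det}) is $S-S'$, where
\[
  S=a_ib_j+a_jb_l+a_lb_i,\qquad S'=b_ia_j+b_ja_l+b_la_i .
\]
Compute $S$ and $S'$ by products, quotients and complements $\xi\mapsto1-\xi$, using
\[
  \xi+\eta=1-(1-\xi)\Big(1-\frac{\eta}{1-\xi}\Big).
\]
When all inputs equal $\frac12$, all intermediate values lie in $(0,1)$, and
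$S=S'=\frac34$.

Each intermediate value $\xi$ receives two new registers, containing shapes $\xi^-$ and
$\xi^+$ that are forced to bound it from below and above. An input is its own bound. A
register $u<v<w<x$ satisfies $\rho(u,v,x)=\rho(u,v,w)\rho(u,w,x)$. Upper bounds are
obtained as follows.
\begin{itemize}
\item For $\xi\eta$, impose $\rho(u,v,w)>\xi^+$ and $\rho(u,w,x)>\eta^+$, and use
      $\rho(u,v,x)$.
\item For $\xi/\eta$, impose $\rho(u,v,x)>\xi^+$ and $\rho(u,w,x)<\eta^-$, and use
      $\rho(u,v,w)$.
\item For $1-\xi$, take a register $A<B<s<C<D$, impose $\rho(A,B,s)<\xi^-$ and
      $\Phi>0$, and use $\rho(s,C,D)$.
\end{itemize}
Lower bounds are obtained by reversing the inequalities and exchanging upper and lower
bounds. Finally impose $S^->S'^+$ or $S^+<S'^-$ by a link, according to $\chi(i,j,l)$.

In any solution, induction shows that every exact intermediate value lies between its
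two bounds, and hence in $(0,1)$. So reading off the inputs defines a map
$Z\to\cR(\chi)$.

To define $z^0$, give all inputs the value $\frac12$, all registers their exact shapes,
and all link variables the values at which their inequalities become equalities. Let
the $j$th register span $[x_j,x_j+1]$. Two registers are joined by at most one link, so
the variables are pairwise different affine functions of the $x_j$. We can therefore
choose integers $x_j$ successively, with $x_{j+1}>x_j+1$, so that all coordinates of
$z^0$ are distinct. The variables of the system are ordered as in $z^0$.

Given $(a,b)\in\cR(\chi)$, take the inputs $\frac12+\delta a_i$ and $\frac12+\delta b_i$.
Fill the other registers in turn, keeping their endpoints (and the middle point of
each five-point register) as in $z^0$, so that each defining comparison holds with
margin $\varepsilon$. Choose the link variables as above. If $\delta$ is small enough,
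and then $\varepsilon$ is small enough, the result lies in $Z\cap U$. These thresholds
are locally uniform, so $\delta$ and $\varepsilon$ can be chosen as continuous functions of
$(a,b)$. The composite self-map of $\cR(\chi)$ acts on each configuration by a positive
homothety and a translation. It is therefore homotopic to the identity.
\end{proof}

\subsection{Cells with $d+4$ vertices}

Assume from now on that $d\ge11$. Consider an ordered set $G$ of $d+4$ vertices. Six of
them, $y_1<\dots<y_6$, are \emph{marked}, $y_6$ is the last vertex, and the others are
\emph{auxiliary}. We say that $G$ has \emph{type} $+$ (respectively $-$) if the auxiliary
vertices are distributed as follows.
\begin{itemize}
\item Between $y_2$ and $y_3$ (respectively $y_3$ and $y_4$) there are $d-6$ if $d$ is
      odd, and $d-7$ if $d$ is even.
\item In each of the other four gaps between marked vertices there is one.
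\item If $d$ is even, there is one before $y_1$.
\end{itemize}
Put $z_i=1/(p_{y_6}-p_{y_i})$ for $i\le5$.

The next lemma uses the Gale dual description of regular triangulations \cite{BGS}.
For cyclic polytopes with $d+4$ vertices this description was studied in
\cite{ADRS,AS}.

\begin{lemma}\label{cell}
If $G$ has type $\pm$, there is a triangulation $\cT_\pm$ of $G$, depending only on $d$
and the type, that is regular for the nodes $p$ iff $\pm\Phi(z_1,\dots,z_5)>0$. In that
case it is induced by arbitrarily small heights supported on any three given vertices.
\end{lemma}

\begin{proof}
For heights $h$ put $\omega=(h[G],(xh)[G],(x^2h)[G])\in\R^3$. This vector determines $h$
modulo polynomials of degree at most $d$. We have $\omega=\sum_vh_ve_v$, where $e_v$ is a
non-zero multiple of $(1,p_v,p_v^2)$. The signs of the multiples alternate along $G$,
and the last one is positive. We call the vertices \emph{positive} or \emph{negative}
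accordingly. All marked vertices are positive.

The complement of $\{u,v,w\}$ is a simplex of the regular triangulation iff $h$ is
congruent to a function that is positive on $u,v,w$ and zero elsewhere. Equivalently,
$\omega$ lies in the open cone spanned by $e_u,e_v,e_w$. Any three of the $e_v$ form a
basis, so every $\omega$ arises from heights supported on three given vertices.

Identify $v$ with the point $(p_v,p_v^2)$ of the parabola. Suppose $\omega=(1,X,Y)$,
where $(X,Y)$ lies above the parabola. A cone with three positive generators contains
$\omega$ iff their triangle contains $(X,Y)$. A cone with positive generators $u,v$ and a
negative generator $w$ contains $\omega$ iff the chord $uv$ separates $(X,Y)$ from $w$. No
other cone contains $\omega$. So the triangulation depends only on the side on which
$(X,Y)$ lies of each chord between positive vertices.

Read the indices of the $y_i$ modulo $6$. Let $H_i$ be the open region above the
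parabola, cut off by the chord $y_iy_{i+3}$, on the side of $y_{i+1}$ and $y_{i+2}$. Put
\[
  \Gamma_+=H_1\cap H_3\cap H_5,\qquad \Gamma_-=H_2\cap H_4\cap H_6 .
\]
The change of coordinate $z=1/(p_{y_6}-p)$ induces a projective map preserving the
parabola. It sends $y_1,\dots,y_5$ to $A,B,s,C,D=z_1,\dots,z_5$, and $y_6$ to infinity.
Then $\Gamma_+$ is the region below the chord $AC$, above the chord $BD$, and to the
right of $X=s$. It is non-empty iff $\Phi>0$. Likewise, $\Gamma_-$ is non-empty iff
$\Phi<0$.

Consider type $+$; for type $-$, raise all indices by one. The closed cyclic arcs
opposite to $H_1,H_3,H_5$ are $[y_4,y_1]$, $[y_6,y_3]$ and $[y_2,y_5]$. Any two marked
vertices lie in a common one of these arcs. The other positive vertices lie between
$y_2$ and $y_3$, and so belong to both of the last two arcs, whose union contains all
positive vertices.

Thus every chord between positive vertices has both ends in one of the three arcs,
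and $\Gamma_+$ lies on the side of the chord facing away from the subarc between its
ends. All points of $\Gamma_+$ therefore give one triangulation $\cT_+$, which does not
depend on $p$. This proves sufficiency and the last assertion.

By the same rule, $\Gamma_+$ lies in the three triangles $y_iy_{i+1}y_{i+3}$,
$i=1,3,5$. So their complements are simplices of $\cT_+$. If $\cT_+$ is regular for some
nodes $p$, the three open triangles have a common point. Since they lie in $H_1$, $H_3$
and $H_5$, we get $\Gamma_+\ne\emptyset$.
\end{proof}

\subsection{Assembling the cells}

\begin{thm}\label{higher}
Fix $n\ge12$. For every open primary set $V$ there are $N$ and $\cT\in T(N,n)$ such that
$W(\cT)$ dominates $V$. It is $\ER$-complete to decide whether a given element of
$T(N,n)$ comes from a soliton, that is, whether a triangulation of $C(N,n-1)$ is
regular for some choice of points on the moment curve.
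\end{thm}

\begin{proof}
Take the ratio system of Lemma~\ref{local}, translated so that the coordinates of
$z^0$ are positive. Introduce one marked vertex for each variable, and a last marked
vertex $N$. To nodes $p$ we associate the values $z_v=1/(p_N-p_v)$.

For the $j$th inequality $\pm\Phi>0$, form a set $G_j$ of type $\pm$. Its marked
vertices are the five variables concerned and $N$, and its $d-2$ auxiliary vertices are
new. Insert those that follow $y_i$ directly after $y_i$, before all other vertices
introduced so far. For even $d$, insert the remaining one before all vertices
introduced so far. Fix rational nodes $p^0$ in this order that correspond to $z^0$.

\emph{Step 1: heights for which every $G_j$ is a lower face.} At the nodes $p^0$ put
\[
  f_j(x)=(x-p_N)\prod_{i=1}^5(x-p_{y_i})(x-\eta_i),
\]
where $\eta_i$ lies just after the auxiliary vertices of $G_j$ that follow $y_i$. For
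even $d$, multiply by $x-\eta_0$, where $\eta_0$ lies just after the first vertex of $G_j$.
Then $\deg f_j\le d$. The polynomial $f_j$ vanishes on the marked vertices of $G_j$ and
is positive on its auxiliary vertices. It is negative on all other marked vertices and
on the auxiliary vertices of $G_1,\dots,G_{j-1}$.

Give the marked vertices the height $0$, and the auxiliary vertices of $G_j$ the
heights $M_jf_j$, with $0<M_1\ll M_2\ll\cdots$. Then $M_jf_j$ agrees with the heights
on $G_j$ and lies strictly below them elsewhere, as required.

\emph{Step 2: a triangulation.} Let $\Lambda$ be the space of heights whose
restriction to each $G_j$ is a polynomial of degree at most $d$. Its annihilator
consists of the sums of affine dependences supported on the individual $G_j$. A
non-zero dependence on $G_j$ involves at least $d+2$ vertices, hence at least $d-4$
auxiliary ones. A sum that involves two of the $G_j$ therefore has support of size at
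least $2(d-4)>d+2$.

It follows that, for a $(d+2)$-set $J$ contained in no $G_j$, the functional $h[J]$ does
not vanish identically on $\Lambda$. Perturb the heights of Step 1 within $\Lambda$ to
heights $h^0$ for which all these $h^0[J]$ are non-zero and the $G_j$ are still lower
faces. All other cells of the regular subdivision are then simplices. The facets of
each $G_j$ are simplices too. So replacing $G_j$ by the triangulation of
Lemma~\ref{cell} gives a triangulation $\cT$ of $C(N,d)$.

As $d$ is fixed, there are polynomially many sets $J$, and all the numbers above can be
chosen with polynomially many digits. Thus $\cT$ is computed from $\chi$ in polynomial
time.

\emph{Step 3: the nodes for which $\cT$ is regular.} If $(p,h)\in W(\cT)$, the
restriction of $h$ to $G_j$ induces its triangulation $\cT_\pm$. By Lemma~\ref{cell}, the
values $z$ solve the ratio system. This gives a map $P(\cT)\to Z$.

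Conversely, let $z\in Z$ be close to $z^0$. Keep $p_N$ and the auxiliary nodes as in
$p^0$, and let $z$ determine the other nodes. In each $G_j$, change $h^0$ at three
auxiliary vertices so that it becomes a polynomial of degree at most $d$ on $G_j$. Then
add the small heights provided by Lemma~\ref{cell}, supported on the same three
vertices. These changes do not affect the other sets $G_{j'}$, and they can be made
arbitrarily small as $z\to z^0$. The resulting regular subdivision therefore refines
that of $(p^0,h^0)$, and it induces $\cT_\pm$ on each $G_j$. So it equals $\cT$.

We have obtained a section of $P(\cT)\to Z$ over $Z\cap U$, for some neighbourhood $U$ of
$z^0$. By Lemma~\ref{local}, $W(\cT)\simeq P(\cT)$ dominates $\cR(\chi)$. In particular,
one of these spaces is empty iff the other is. Theorem~\ref{mnev} now gives both
assertions, membership in $\ER$ being clear from the definition of $W(\cT)$.
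\end{proof}

\section{Further remarks}\label{rem}

For fixed wave parameters $p_i$, realizing a chain or a triangulation is a linear
program in the phase constants. All the complexity found here lies in the choice of the
$p_i$. Unless $\mathrm{NP}=\ER$, no combinatorial criterion that can be verified in
polynomial time characterizes the realizable Tamari chains. In particular, the
statement in the caption of Figure~1 of \cite{DM2} cannot be read as saying that all
maximal chains occur; Example~\ref{eleven} is an explicit exception.

With $(a_i,b_i)=(p_i,c_i)$, Theorem~\ref{mnev} is a statement about the higher Bruhat
order $B(N,2)$, which records visible and non-visible events alike. The passage to
Tamari orders discards the non-visible ones. For $n\le3$, every element of $T(N,n)$ is
realized for every $p$, because triangulations in dimension at most two of points on
the moment curve are always regular. Theorem~\ref{main} shows that universality returns
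as soon as one records the order of the transitions in $T(N,3)$.

Two questions are left open. For the elements of $T(N,n)$ we have proved domination,
not homotopy equivalence. The range $4\le n\le11$ is also not covered by
Theorem~\ref{higher}. The case $n=4$ is of particular interest, since it concerns
soliton evolutions up to the interchange of independent rotations.

\begin{thebibliography}{99}
\bibitem{AP} K.~A. Adiprasito and A. Padrol, The universality theorem for neighborly
polytopes, arXiv:1402.7207.
\bibitem{ADRS} C.~A. Athanasiadis, J.~A. De~Loera, V. Reiner and F. Santos, Fiber
polytopes for the projections between cyclic polytopes, \emph{European J. Combin.}
21 (2000).
\bibitem{AS} M. Azaola and F. Santos, The number of triangulations of the cyclic
polytope $C(n,n-4)$, \emph{Discrete Comput. Geom.} 27 (2002).
\bibitem{BGS} L.~J. Billera, I.~M. Gelfand and B. Sturmfels, Duality and minors of
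secondary polyhedra, \emph{J. Combin. Theory Ser. B} 57 (1993).
\bibitem{DM1} A. Dimakis and F. M\"uller-Hoissen, KP line solitons and Tamari
lattices, arXiv:1009.1886.
\bibitem{DM2} A. Dimakis and F. M\"uller-Hoissen, KP solitons, higher Bruhat and
Tamari orders, arXiv:1110.3507.
\bibitem{ER} P.~H. Edelman and V. Reiner, The higher Stasheff--Tamari posets,
\emph{Mathematika} 43 (1996).
\bibitem{GPS} J.~E. Goodman, R. Pollack and B. Sturmfels, Coordinate representation
of order types requires exponential storage, \emph{Proc. 21st ACM STOC} (1989).
\bibitem{HM} U. Hoffmann and K. Merckx, A universality theorem for allowable
sequences with applications, arXiv:1801.05992.
\bibitem{KV} M.~M. Kapranov and V.~A. Voevodsky, Combinatorial-geometric aspects of
polycategory theory: pasting schemes and higher Bruhat orders, \emph{Cahiers Topologie
G\'eom. Diff\'erentielle Cat\'eg.} 32 (1991).
\bibitem{KK} R. Karpman and Y. Kodama, Triangulations and soliton graphs for totally
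positive Grassmannian, arXiv:1808.01587.
\bibitem{KW} Y. Kodama and L. Williams, KP solitons and total positivity for the
Grassmannian, arXiv:1106.0023.
\bibitem{MS} T. Miltzow and R.~F. Schmiermann, On classifying continuous constraint
satisfaction problems, \emph{Proc. 62nd IEEE FOCS} (2021).
\bibitem{Mn} N.~E. Mn\"ev, The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties, in \emph{Topology and Geometry
-- Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988.
\bibitem{RG} J. Richter-Gebert, \emph{Realization Spaces of Polytopes}, Lecture Notes
in Math. 1643, Springer, 1996.
\bibitem{SCM} M. Schaefer, J. Cardinal and T. Miltzow, The existential theory of the
reals as a complexity class: a compendium, arXiv:2407.18006.
\bibitem{Sh} P.~W. Shor, Stretchability of pseudolines is NP-hard, in \emph{Applied
Geometry and Discrete Mathematics}, DIMACS Ser. 4, Amer. Math. Soc., 1991.
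\bibitem{Wi} N.~J. Williams, The first higher Stasheff--Tamari orders are quotients of
the higher Bruhat orders, arXiv:2012.10371.
\end{thebibliography}

\end{document}
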